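\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Existence and finiteness of indecomposable modules]{Existence and finiteness of indecomposable integrally closed modules over a two-dimensional regular local ring}
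\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13B22, 13H05; Secondary 13C14, 14B05, 16G60}


\begin{abstract}
Fix a complete $\m$-primary ideal $I$ in a two-dimensional regular local ring $(R,\m)$ whose residue field is infinite. For every rank, we decide whether the indecomposable integrally closed modules with ideal of minors $I$ form an empty, a finite or an infinite set. The existence statement solves a problem that Hayasaka and Kodiyalam had settled in ranks two and three. Finiteness is governed by the simple curve singularities of types $A$, $D$ and $E$. Both results come from a bijection between indecomposable integrally closed modules and certain torsion sheaves on the blow-up of $\m$.
\end{abstract}

\maketitle

\section{Introduction}

Zariski showed in \cite{Zrs1938} that a non-zero complete ideal of a two-dimensional regular local ring $(R,\m)$ is, in just one way, a product of simple complete ideals. In \cite{Kdy1995}, Kodiyalam carried much of Zariski's theory over to integrally closed modules $M$, and proved that the ideal $I(M)$ of maximal minors of $M\subseteq M^{**}$ is complete. The numerical side of the subject was developed by Kodiyalam and Mohan in \cite{KdyMhn2015}, where the colength and multiplicity of $M$ are computed from its quadratic transforms, and more recently in \cite{HysKdy2025}. On the structural side, the basic problem is to describe the set $\Ind_r(I)$ of isomorphism classes of indecomposable integrally closed modules of rank $r$ with $I(M)=I$.

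Work on this problem has concentrated on whether the set is empty. Kodiyalam constructed indecomposable modules from simple ideals in \cite{Kdy1995}, and asked whether other ideals can occur in rank at least two. Hayasaka showed in \cite{Hys2020} and \cite{Hys2022} that many monomial ideals do. Hayasaka and Kodiyalam found all the ideals that occur in rank two in \cite{HysKdy2}, and in rank three in \cite{HysKdy3}. The latter paper uses the multiplicity formula of \cite{KdyMhn2015} to give a sufficient condition in every rank, and leaves the characterisation open in ranks above three.

In this paper we decide, for every $I$ and every $r\geq2$, whether $\Ind_r(I)$ is empty, finite or infinite (Theorem \ref{main}). Let $n$ be the order of $I$.
\begin{itemize}
\item The set $\Ind_r(I)$ is non-empty exactly when either $r<n$, or $r=n$ and the initial forms of degree $n$ of $I$ are the scalar multiples of one power of an irreducible form.
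\item A non-empty $\Ind_r(I)$ is finite exactly when the ideal $(\m T)^{-r}IT$ is \emph{Dynkin} for every first quadratic transform $T$ of $R$.
\end{itemize}
Dynkin ideals are defined by the conditions which, for principal ideals of $\mathbb C[[x,y]]$, single out the smooth curves and the singularities $A_j$, $D_j$, $E_6$, $E_7$, $E_8$. Taking all ranks together, $I$ is the ideal of minors of only finitely many indecomposable integrally closed modules if and only if $I$ itself is Dynkin. The finite cases all have $r=n$ or $r=n-1$, and in these two ranks we parametrise $\Ind_r(I)$, finite or not, by local data at the first quadratic transforms. The sufficiency of the condition for existence is contained in \cite{HysKdy3}. Its necessity for $r\geq4$, the finiteness criteria and the parametrisations are, to our knowledge, new. No assumption is made on $R$ beyond an infinite residue field.

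The paper is arranged as follows. In \S2 we recall what is needed about integrally closed modules, the blow-up of $\m$ and curves of finite Cohen--Macaulay type. In \S3 we set up a bijection between modules and sheaves, and use it to describe the modules of ranks $n$ and $n-1$. In \S4 we prove the finiteness criteria and the main theorem, and count the modules in a family of examples.

\section{Preliminaries}

Throughout, $(R,\m,k)$ denotes a two-dimensional regular local ring with $k$ infinite, and $K$ is its field of fractions. Modules are finitely generated. We write $\lambda_R$, $\nu_R$ and $\rk$ for length, minimal number of generators and rank, and $\ord$ for the order with respect to the maximal ideal. A regular parameter is an element of order one.

\subsection{Integrally Closed Modules and Fitting Ideals}\label{icm}

Following Rees \cite{Res1987}, a torsion-free module $M$ is integrally closed if it is the intersection of the modules $MV\subseteq M\otimes_RK$, where $V$ runs over the discrete valuation rings of $K$ containing $R$. Free modules are integrally closed, and a direct sum is integrally closed if and only if its summands are. If $G$ is free and $\varphi:G\to R$ is linear, then the inverse image under $\varphi$ of an integrally closed ideal is integrally closed. For ideals we also use the word complete.

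The double dual $F=M^{**}$ is the unique free module containing $M$ with $F/M$ of finite length, and $I(M)=\Fitt_0(F/M)$. The module $M$ has no free direct summand if and only if $M\subseteq\m F$, and then $\rk M\leq\ord I(M)$. We need Proposition 4.6 and Theorem 5.4 of \cite{Kdy1995}, in the following form.

\begin{theorem}\label{kod}
If $M$ is integrally closed, then $I(M)$ is complete, and $MT$ is an integrally closed $T$-module for every first quadratic transform $T$ of $R$.
\end{theorem}

It is convenient to have a name for the quotients.

\begin{definition}
A torsion $R$-module $Q$ is \emph{closed} if $Q\cong G/N$ with $G$ free and $N$ integrally closed.
\end{definition}

This does not depend on the presentation, since different choices of $N$ differ by free summands. Direct sums and direct summands of closed modules are closed. The assignment $M\mapsto M^{**}/M$ gives a bijection, on isomorphism classes, from integrally closed modules without free summands to closed modules of finite length. It respects direct sums.

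We use two properties of Fitting ideals without comment. First, $\Fitt_i(Q)\subseteq\m^{\nu_R(Q)-i}$ for $i\leq\nu_R(Q)$. Second, $R/\fa_1\oplus R/\fa_2$ has $\Fitt_0=\fa_1\fa_2$ and $\Fitt_1=\fa_1+\fa_2$.

\subsection{Quadratic Transforms and the Blow-up}

Let $X\to\Spec R$ be the blow-up of $\m$ and $E\cong\mathbb P^1_k$ its exceptional curve. The local rings of $X$ at its closed points, all of which lie on $E$, are the first quadratic transforms of $R$. The letter $T$ always denotes one of these rings or the corresponding point, and $e$ denotes a generator of $\m T$. Thus $T$ is again a two-dimensional regular local ring with infinite residue field, and $T/eT$ is a discrete valuation ring.

Let $I$ be a complete $\m$-primary ideal of order $n$. Its transform $I^T=e^{-n}IT$ is either $T$ or a complete $\m_T$-primary ideal. In the second case we call $T$ a \emph{base point} of $I$; so in this paper base points are always first quadratic transforms. Let $a=a(I)$ be the exponent of $\m$ in the factorisation of $I$ into simple complete ideals. By Zariski's theory (see Appendix 5 of \cite{ZrsSml1960} or Chapter 14 of \cite{HnkSwn2006}), the image of $I$ in $\m^n/\m^{n+1}$ consists of all the multiples of a form of degree $n-a$, called the characteristic form of $I$. The base points are the zeros of this form on $E$, and
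\begin{equation}\label{nsum}
n=a+\sum_Tn_T,\qquad\text{where } n_T=\lambda_R\bigl(T/(I^T,e)\bigr).
\end{equation}

Put $\cO_X(1)=\m\cO_X=\cO_X(-E)$, a sheaf of degree one on $E$. We have $H^0(\cO_X)=R$, $H^0(\cO_X(1))=\m$ and $H^1(\cO_X(j))=0$ for $j\geq-1$, and $H^2$ vanishes on coherent sheaves. A regular system of parameters gives an exact sequence
\begin{equation}\label{koszul}
0\to\cO_X(-1)\to\cO_X^2\to\cO_X(1)\to0.
\end{equation}
Every valuation ring of $K$ containing $R$ has a centre on $X$. Hence $H^0(M\cO_X)=M$ when $M$ is integrally closed, and the same holds on any scheme obtained from $\Spec R$ by a sequence of blow-ups. The next lemma is a case of Castelnuovo--Mumford regularity.

\begin{lemma}\label{reg}
For a coherent sheaf $\cN$ on $X$, we have $H^1(\cN)=0$ if and only if $\cN(1)$ is generated by global sections.
\end{lemma}

\begin{proof}
If $\cN(1)$ is globally generated, then $\cN$ is a quotient of a sum of copies of $\cO_X(-1)$, so $H^1(\cN)=0$. Conversely, suppose that $H^1(\cN)=0$. Tensoring (\ref{koszul}) with the twists of $\cN$ shows that $H^1(\cN(j))=0$ for $j\geq0$, and then that $H^0(\cN(j))^2\to H^0(\cN(j+1))$ is onto for $j\geq1$. So the subsheaf of $\cN(1)$ generated by global sections has the same sections as $\cN(1)$ after every positive twist. Since $\cO_X(1)$ is ample, the two sheaves are equal.
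\end{proof}

\subsection{Curves of Finite Cohen--Macaulay Type}

The following criterion goes back to Drozd and Ro\u{\i}ter \cite{DrzRtr1967}. In this generality it rests on work of Green and Reiner, Wiegand and \c{C}imen; see Theorem 4.10 of \cite{LscWgn2012}.

\begin{theorem}\label{dr}
Let $(O,\mathfrak n)$ be a reduced complete local ring of dimension one with normalisation $\overline O$. If $\nu_O(\overline O)\leq3$ and $(\mathfrak n\overline O+O)/O$ is cyclic, then $O$ has only finitely many indecomposable maximal Cohen--Macaulay modules up to isomorphism.
\end{theorem}

\section{Indecomposable modules and sheaves on the blow-up}

\subsection{On the sheaf attached to a module}

Let $M$ be integrally closed of rank $r$ with no free summand, and let $F=M^{**}$. Since $M\subseteq\m F$, we may divide $MT$ by $e$ and remain inside $FT$. So we can define
\[
\cG(M)=F\cO_X/(M\cO_X)(-1),\qquad\text{with stalks}\quad\cG(M)_T=FT/e^{-1}MT.
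\]
This sheaf is supported on $E$. Dividing a matrix for $M$ by $e$ gives
\begin{equation}\label{fitt}
\Fitt_i(\cG(M)_T)=e^{-(r-i)}\Fitt_i(F/M)T\qquad(0\leq i\leq r).
\end{equation}

Call a coherent sheaf on $X$ \emph{admissible} if it is set-theoretically supported on $E$, it is generated by global sections, and its stalk at every $T$ is a closed $T$-module. Direct sums and summands of admissible sheaves are admissible. By Theorem \ref{kod}, $\cG(M)$ is admissible.

\begin{theorem}\label{sheaf}
To each admissible sheaf $\cG$ there corresponds an integrally closed module $M(\cG)$ of rank $\nu_R(H^0(\cG))$, with no summand isomorphic to $R$ or $\m$, such that $\cG(M(\cG))\cong\cG$. Every integrally closed module $M$ without free summands satisfies
\[
M\cong M(\cG(M))\oplus\m^{\oplus s}
\]
for some $s\geq0$. Both constructions respect direct sums. They therefore give a bijection between the isomorphism classes of indecomposable integrally closed modules other than $R$ and $\m$, and those of indecomposable admissible sheaves.
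\end{theorem}

\begin{proof}
Let $\cG$ be admissible and let $\alpha:F\to H^0(\cG)$ be any surjection from a free module. It gives an exact sequence
\[
0\to\cN\to F\cO_X\to\cG\to0.
\]
Put $M_\alpha=H^0(\cN(1))\subseteq\m F$. The quotient $\m F/M_\alpha$ embeds in $H^0(\cG(1))$, which has finite length. So $M_\alpha^{**}=F$, and $M_\alpha$ has no free summand. The module $M_\alpha$ is the intersection of the integrally closed $T$-modules $e\cN_T$, and is therefore integrally closed. Since $\alpha$ is onto and $H^1(\cO_X)=0$, we have $H^1(\cN)=0$. Lemma \ref{reg} gives $M_\alpha\cO_X=\cN(1)$, and so $\cG(M_\alpha)\cong\cG$.

Define $M(\cG)$ to be $M_\alpha$ for a minimal free cover $\alpha$. Minimal covers are unique up to isomorphism and respect direct sums, so the same is true of $M(\cG)$. A summand $\m$ of $M_\alpha$ would give a summand $R$ of $F$ killed by $\alpha$; hence $M(\cG)$ has no such summand. An arbitrary $\alpha$ is the direct sum of a minimal cover and a map $R^s\to0$, and then $M_\alpha\cong M(\cG)\oplus\m^{\oplus s}$.

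Finally, let $M\subseteq\m F$ be integrally closed with $F=M^{**}$, and put $\cN=(M\cO_X)(-1)$. By Lemma \ref{reg}, $H^1(\cN)=0$. So the natural map $\alpha:F\to H^0(\cG(M))$ is onto, and $M_\alpha=H^0(M\cO_X)=M$.
\end{proof}

For the rest of this section, fix a complete $\m$-primary ideal $I$ of order $n$, with $a$ and $n_T$ as in (\ref{nsum}). A complete ideal is determined by its extension to $X$. So Theorems \ref{kod} and \ref{sheaf} and equation (\ref{fitt}) give the following.

\begin{corollary}\label{translate}
For $2\leq r\leq n$, the set $\Ind_r(I)$ is in bijection with the isomorphism classes of indecomposable admissible sheaves $\cG$ such that $\nu_R(H^0(\cG))=r$ and $\Fitt_0(\cG_T)=e^{n-r}I^T$ for all $T$.
\end{corollary}

\subsection{On modules of rank $n$}

When the rank equals the order, the sheaf has finite support, and the module splits according to tangent directions. This is a direct sum analogue of Zariski's factorisation of a contracted ideal along the factors of its characteristic form.

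\begin{proposition}\label{split}
\begin{enumerate}
\item A closed $T$-module $Q$ with $\Fitt_0(Q)=I^T$, regarded as a sheaf supported at $T$, is admissible, and $\rk M(Q)=n_T$.
\item If $M$ is integrally closed of rank $n$, has no free summand and has $I(M)=I$, then
\[
M\cong\m^{\oplus a}\oplus\bigoplus_TM(Q_T),
\]
where $T$ runs over the base points of $I$ and $Q_T=\cG(M)_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The module $Q$ has finite length, so the sheaf is globally generated, with $H^0=Q$. We have $\m Q=eQ$, and $T/eT$ is a discrete valuation ring. Hence
\[
\nu_R(Q)=\lambda_R(Q/eQ)=\lambda_R\bigl(T/(\Fitt_0(Q),e)\bigr)=n_T.
\]

(2) By (\ref{fitt}), $\Fitt_0(Q_T)=I^T$. So $\cG(M)$ is supported at the base points and is the direct sum of its stalks. Theorem \ref{sheaf} gives the decomposition with $s$ copies of $\m$, for some $s$. Comparing ranks, using (1) and (\ref{nsum}), we get $s=a$.
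\end{proof}

\begin{theorem}\label{rankn}
Let $n\geq2$. The set $\Ind_n(I)$ is non-empty if and only if $a=0$ and $I$ has exactly one base point $T$. In that case $\Ind_n(I)$ is in bijection with the isomorphism classes of indecomposable integrally closed $T$-modules, of all ranks, with ideal of minors $I^T$.
\end{theorem}

\begin{proof}
If $M\in\Ind_n(I)$, the decomposition in Proposition \ref{split}(2) has just one term. That term is not $\m$, because $n\geq2$. So the condition is necessary.

If the condition holds, then $n_T=n$. By Proposition \ref{split}(1) and Corollary \ref{translate}, $\Ind_n(I)$ corresponds to the indecomposable closed $T$-modules with Fitting ideal $I^T$. One of these is $T/I^T$. The bijection of \S\ref{icm}, applied over $T$, finishes the proof.
\end{proof}

\subsection{On modules of rank $n-1$}

Here the stalks have Fitting ideal $eI^T$. For a module or sheaf $Q$, we write $Q^0$ for its largest submodule or subsheaf of finite length.

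\begin{lemma}\label{st}
Let $Q$ be a $T$-module with $\Fitt_0(Q)=eI^T$. Then $Q/Q^0\cong T/eT$. Let $t(Q)$ be the $R$-length of the torsion submodule of the $T/eT$-module $Q/eQ$, and let $s(Q)$ be the $R$-colength of the image of $(0:_Qe)$ in $Q/Q^0$. Then
\[
t(Q)=\lambda_R\bigl(T/(\Fitt_1(Q),e)\bigr)\qquad\text{and}\qquad s(Q)+t(Q)=n_T.
\]
\end{lemma}

\begin{proof}
The module $Q$ is supported on $e=0$ and has length one at the prime $eT$. Take a presenting matrix, with $\rho$ rows, and diagonalise it modulo $e$. The matrix becomes
\[
\begin{pmatrix}\Delta&eB\\ eu&ew\end{pmatrix},
\]
where $\Delta$ is square of size $\rho-1$ with $\det\Delta\notin eT$, and $u,w$ are rows. The last coordinate defines a surjection $Q\to T/eT$, whose kernel is $Q^0$. Modulo $e$, the ideal $\Fitt_1(Q)$ is generated by $\det\Delta$, and its colength is $t(Q)$.

Suppose that $ev$ is the combination of the columns with coefficient vector $(c',c'')$. Then $\Delta c'\equiv0$, so $c'\equiv0$ modulo $e$. The last coordinate of $v$ is therefore congruent to $wc''$. Every $c''$ occurs, with $c'=0$. So the image of $(0:_Qe)$ in $T/eT$ is the ideal $(w)$ generated by the entries of $w$.

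A maximal minor that omits one of the first $\rho-1$ columns is divisible by $e^2$. Hence the image of $I^T$ in $T/eT$ is $\det\Delta\cdot(w)$. Taking colengths gives $n_T=t(Q)+s(Q)$.
\end{proof}

If $T$ is not a base point, such a $Q$ is cyclic. Then $Q\cong T/eT$ and $s(Q)=t(Q)=0$.

\begin{proposition}\label{glue}
Suppose given an integer $d$ and, for every $T$, a $T$-module $Q_T$ with $\Fitt_0(Q_T)=eI^T$. Up to isomorphism, there is a unique coherent sheaf $\cG$ on $X$ with stalks $Q_T$ and with $\cG/\cG^0\cong\cO_E(d)$. It is indecomposable if and only if all the $Q_T$ are. It is globally generated if and only if $d\geq0$, and in that case
\[
\nu_R(H^0(\cG))=\max\{\,d+t+1,\ n-a-1\,\},\qquad\text{where } t=\sum_Tt(Q_T).
\]
\end{proposition}

\begin{proof}
Put $\cL=\cO_E(d)$, and choose a surjection $p_T:Q_T\to\cL_T$ at each base point. For $U$ open, let $\cG(U)$ consist of a section $\sigma\in\cL(U)$ together with, for each base point $T\in U$, an element of $Q_T$ mapping to $\sigma_T$. This defines an extension of $\cL$ by $\bigoplus_TQ_T^0$, so a coherent sheaf, and it has the required stalks. Any sheaf as in the statement maps to one of this form, and the map is an isomorphism on stalks. Two choices of $p_T$ have the same kernel $Q_T^0$, so they differ by a unit of $T/eT$. This unit lifts to a unit of $T$, which acts as an automorphism of $Q_T$. Uniqueness follows.

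Since $\cG$ has length one at the generic point of $E$, in any decomposition of $\cG$ into two summands one has finite length and the other has support $E$. So a non-trivial decomposition of $\cG$ decomposes some stalk. Conversely, a decomposable stalk has a non-zero summand of finite length. Regarded as a sheaf supported at one point, this is a summand of $\cG$.

The sheaf $\cG^0$ is globally generated and has no $H^1$. Hence $\cG$ is globally generated exactly when $\cL$ is, that is, when $d\geq0$.

Assume that $d\geq0$. Then $H^1(\cG(j))=H^1(\cL(j))=0$ for $j\geq-1$. By (\ref{koszul}), $\m H^0(\cG)$ is the image of $H^0(\cG(1))$ under the middle map of the exact sequence
\[
0\to\cK\to\cG(1)\to\cG\to\cG|_E\to0.
\]
The image $\m\cG$ of that map has finite length. So $H^0(\cG)/H^0(\m\cG)\cong H^0(\cG|_E)$, which has length $d+1+t$. Also $H^0(\m\cG)/\m H^0(\cG)\cong H^1(\cK)$, because $H^1(\cG(1))=0$.

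Put $s=\sum_Ts(Q_T)$. The map $\cK\to\cL(1)$ has kernel of finite length and image isomorphic to $\cO_E(d+1-s)$. Thus $H^1(\cK)$ has length $\max\{0,s-d-2\}$, and
\[
\nu_R(H^0(\cG))=\max\{d+t+1,\ s+t-1\}.
\]
Finally, $s+t=n-a$ by Lemma \ref{st} and (\ref{nsum}).
\end{proof}

\begin{theorem}\label{ranknminus}
Let $n\geq3$. The set $\Ind_{n-1}(I)$ is in bijection with the data consisting of an integer $d\geq0$ and, for every $T$, the isomorphism class of an indecomposable closed $T$-module $Q_T$ with $\Fitt_0(Q_T)=eI^T$, subject to
\[
d+\sum_Tt(Q_T)\leq n-2,\qquad\text{with equality if } a>0.
\]
\end{theorem}

\begin{proof}
Apply Corollary \ref{translate} with $r=n-1$. For each sheaf $\cG$ occurring there, $\cG/\cG^0$ is a line bundle on $E$ by Lemma \ref{st}. So these sheaves are among those of Proposition \ref{glue}. The condition $\max\{d+t+1,n-a-1\}=n-1$ is the one displayed.
\end{proof}

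\section{A finiteness criterion for integrally closed modules}

\subsection{On closed modules with a given Fitting ideal}

The results of this subsection will be applied both to $R$ and to its first quadratic transforms.

\begin{definition}
A non-zero ideal $\fa$ of $R$ is \emph{Dynkin} if it is contained in none of the following ideals:
\begin{itemize}
\item $\m^4$;
\item $(y,x^2)^3$, where $\m=(x,y)$;
\item $(p^2)$, where $p\in\m$.
\end{itemize}
\end{definition}

The unit ideal is Dynkin. A proper principal ideal of $\mathbb C[[x,y]]$ is Dynkin exactly when it defines a smooth curve or a singularity of type $A$, $D$ or $E$; see Chapter 9 of \cite{LscWgn2012}. This explains the name, and is not used in the proofs.

In this subsection, $\fa$ denotes a proper ideal of the form
\begin{equation}\label{form}
\fa=z\,\mathfrak b,
\end{equation}
where $z$ is $1$ or a regular parameter, and $\mathfrak b$ is $R$ or a complete $\m$-primary ideal. Such an ideal is complete, and it lies in no $(p^2)$.

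We first bound the number of closed modules with Fitting ideal $\fa$. The following lemma is a Bourbaki sequence argument, carried out with general sections in the manner of Artin and Verdier \cite{ArtVrd1985}.

\begin{lemma}\label{bourbaki}
Let $N\subseteq G=R^\rho$ be integrally closed with $\Fitt_0(G/N)=\fa$. There are $v_1,\dots,v_{\rho-1}\in N$ such that the map $\delta:G\to R$ given by $\delta(v)=\det(v_1,\dots,v_{\rho-1},v)$ satisfies $\delta(N)=\fa$ and $N=\delta^{-1}(\fa)$.
\end{lemma}

\begin{proof}
Choose a sequence of blow-ups of closed points $Y\to\Spec R$ that makes $\fa\cO_Y$ invertible. Then $H^1(\cO_Y)=0$; see \cite{Lpm1969}. The sheaf $N\cO_Y$ is locally free, by Lemma 2.4 of \cite{KdyMhn2015}, and its determinant is $\fa\cO_Y$.

At each geometric point of the closed fibre of $Y$, the tuples in $(N/\m N)^{\rho-1}$ that become linearly dependent there form a set of codimension two. The closed fibre has dimension at most one and $k$ is infinite. So we can choose $v_1,\dots,v_{\rho-1}$ to be independent along the closed fibre, and hence on all of $Y$. Taking global sections of the exact sequence
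\[
0\to\cO_Y^{\rho-1}\to N\cO_Y\xrightarrow{\ \delta\ }\fa\cO_Y\to0
\]
gives $\delta(N)=\fa$.

If $z\neq1$, the image of $N$ in $G/zG$ has rank $\rho-1$, and so does that of $\m N$. By adding elements of $\m N$ to the $v_i$ in turn, we may therefore assume also that they are independent modulo $z$. In either case the ideal $\delta(G)$, which contains $\fa$, lies in no prime of height one. It is generated by the maximal minors of $(v_1,\dots,v_{\rho-1})$. An element of $\ker\delta$ is a sum $\sum c_iv_i$ with $c_i\in K$, and Cramer's rule gives $c_i\delta(G)\subseteq R$. So $c_i\in R$. Thus $\ker\delta\subseteq N$, and $N=\delta^{-1}(\fa)$.
\end{proof}

\begin{proposition}\label{bound}
Let $\widehat R$ be the completion of $R$, let $f\in\fa\widehat R$ be squarefree, and put $O=\widehat R/(f)$. Up to isomorphism, there are at most as many closed $R$-modules with Fitting ideal $\fa$ as there are maximal Cohen--Macaulay $O$-modules of rank one.
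\end{proposition}

\begin{proof}
Let $Q=G/N$ be closed with $\Fitt_0(Q)=\fa$, and choose the $v_i$ as in Lemma \ref{bourbaki}. The conclusions of that lemma persist after completion, by flatness. Choose $v_\rho\in\widehat N$ with $\delta(v_\rho)=f$. The matrix $A=(v_1,\dots,v_\rho)$ has determinant $f$. So its cokernel $L$ is a maximal Cohen--Macaulay $O$-module, of rank one at each minimal prime. The rows of $\adj(A)$ generate $\Hom_O(L,O)$. Put
\[
L_\fa=\{v\in L:\ \psi(v)\in\fa O\text{ for all }\psi\in\Hom_O(L,O)\}.
\]
The inverse image of $L_\fa$ in $\widehat G$ consists of the $v$ for which all entries of $\adj(A)v$ lie in $\fa\widehat R$. It contains $\widehat N$, since for $v\in\widehat N$ these entries are determinants of elements of $\widehat N$. It is contained in $\widehat N$, since the last entry is $\delta(v)$. Thus $\widehat Q\cong L/L_\fa$, which depends only on $\fa$ and the isomorphism class of $L$. Finally, a module over a local ring is determined up to isomorphism by its completion; see Chapter 1 of \cite{LscWgn2012}.
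\end{proof}

\begin{lemma}\label{choosef}
If $\fa$ is Dynkin, there is a squarefree $f\in\fa\widehat R$ such that $O=\widehat R/(f)$ satisfies the hypotheses of Theorem \ref{dr}.
\end{lemma}

\begin{proof}
We first find $f\in\fa$ of order at most three that lies in no ideal $(y,x^2)^3$. This is clear if $\ord\fa\leq2$, so let $\ord\fa=3$. The ideal $(y,x^2)=(y)+\m^2$ depends only on the initial form of $y$ up to scalars. An element of order three in its cube has initial form proportional to that of $y^3$. Now the cubic initial forms of $\fa$ are all the cubic multiples of some form. If they are not all proportional, one of them has two distinct irreducible factors, and we take $f$ to be a lift of it. If they are all proportional, at most one ideal $(y,x^2)^3$ contains an element of $\fa$ of order three, and we take $f\in\fa$ outside this ideal and outside $\m^4$.

Suppose that $f$ is not squarefree in $\widehat R$. Then $f=y^2h$, where $y$ is a regular parameter and either $h$ is a unit or $y,h$ generate the maximal ideal. Extend $y$ to a regular system of parameters $x,y$, and replace $f$ by $y(y+x^j)h$ with $j$ large. This element is squarefree, and is congruent to $f$ modulo $\m^6\widehat R$. It lies in $\fa\widehat R$, because $z$ divides $yh$ and $x^j\in\mathfrak b\widehat R$. So we may assume that $f$ is squarefree.

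Let $\mathfrak n$ be the maximal ideal of $O$, and let $x$ be a regular parameter of $\widehat R$ generating a reduction of $\mathfrak n$. Then $\mathfrak n\overline O=x\overline O$, so $\nu_O(\overline O)=\ord f\leq3$. The module $(\mathfrak n\overline O+O)/O\cong x\overline O/\mathfrak n$ needs $\ord f-\epsilon$ generators, where $\epsilon\geq1$ is the dimension over $k$ of the image of $\mathfrak n$ in $x\overline O/x^2\overline O$. If it is not cyclic, then $\ord f=3$ and $\epsilon=1$. We can then extend $x$ to a regular system of parameters $x,y$ with $y\in x^2\overline O$. For every unit $c$ this gives
\[
\lambda\bigl(O/(y+cx^2)\bigr)\geq\lambda\bigl(O/(x^2)\bigr)=6.
\]
On the other hand, give $x,y$ the weights $1,2$. Since $f\notin(y,x^2)^3$, it has weighted order at most five. For general $c$, its weighted initial form does not vanish on $y=-cx^2$, and then $\lambda(\widehat R/(f,y+cx^2))\leq5$. This contradiction completes the proof.
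\end{proof}

To produce infinite families we adapt the construction of the modules $M_r(I)$ in \cite{HysKdy3}, which is the case $J=\m^{r-1}$ of the next lemma. The idea of telling modules apart by ideals whose squares contain a given equation is due to Buchweitz, Greuel and Schreyer \cite{BGS1987}.

\begin{lemma}\label{construct}
Let $J$ be an $\m$-primary ideal containing $\fa$. Then $J/\fa$ is closed. If $\Fitt_1(J/\fa)\subseteq J$, then $\Fitt_1(J/\fa)=J$ and $\Fitt_0(J/\fa)=\fa$. The hypothesis holds when $\nu_R(J)=2$ and $\fa\subseteq J^2$.
\end{lemma}

\begin{proof}
Let $\varphi:G\to J$ be a minimal free cover. The module $N=\varphi^{-1}(\fa)$ is integrally closed and $G/N\cong J/\fa$. By the Hilbert--Burch theorem, $\ker\varphi$ is spanned by the columns of a matrix $H$ such that $\varphi(v)=\det(H,v)$, up to a fixed unit. Hence $\Fitt_1(J/\fa)\supseteq J$ and $\Fitt_0(J/\fa)\supseteq\fa$.

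Suppose that $\Fitt_1(J/\fa)\subseteq J$, and let $B$ be a square matrix with columns in $N$. The row $\varphi B$ has entries in $\fa$, and $\adj(B)$ has entries in $J$. Multiplying them gives $\det(B)J\subseteq\fa J$. So $\det(B)$ is integral over $\fa$, and lies in $\fa$.

If $\nu_R(J)=2$, the entries of $H$ lie in $J$. So $\varphi^{-1}(J^2)=JG$, which proves the last statement.
\end{proof}

\begin{theorem}\label{local}
Let $\fa$ be as in (\ref{form}). If $\fa$ is Dynkin, there are only finitely many closed modules with Fitting ideal $\fa$, up to isomorphism. Otherwise there are infinitely many indecomposable ones with two generators.
\end{theorem}

\begin{proof}
Suppose that $\fa$ is Dynkin, and take $O$ as in Lemma \ref{choosef}. A maximal Cohen--Macaulay $O$-module of rank one has at most three indecomposable summands. By Theorem \ref{dr} there are finitely many such modules, and Proposition \ref{bound} applies.

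If $\fa$ is not Dynkin, then for suitable $x,y$ and for $c\in R$ we put
\begin{equation}\label{family}
J_c=\begin{cases}(y+cx,\ x^2)&\text{if }\fa\subseteq\m^4,\\ (y+cx^2,\ x^3)&\text{if }\fa\not\subseteq\m^4\text{ and }\fa\subseteq(y,x^2)^3.\end{cases}
\end{equation}
In both cases $\fa\subseteq J_c^2$, and distinct residues of $c$ give distinct ideals. By Lemma \ref{construct}, $J_c/\fa$ is closed, with $\Fitt_0=\fa$ and $\Fitt_1=J_c$. So distinct residues give non-isomorphic modules. If $J_c/\fa$ decomposes, it is $R/\fa_1\oplus R/\fa_2$ with $\fa_1,\fa_2$ complete, $\fa_1\fa_2=\fa$ and $\fa_1+\fa_2=J_c$. By Zariski's unique factorisation theorem, this happens for only finitely many residues.
\end{proof}

\begin{corollary}\label{ade}
For a complete $\m$-primary ideal $I$, the following conditions are equivalent:
\begin{enumerate}
\item Up to isomorphism, only finitely many integrally closed modules without free summands have ideal of minors $I$.
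\item The set $\Ind_2(I)$ is finite.
\item The ideal $I$ is Dynkin.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{local} with $\fa=I$, and the bijection of \S\ref{icm}.
\end{proof}

\subsection{The criterion in each rank}

It remains to treat the ranks not covered by \S3.

\begin{proposition}\label{smallrank}
If $I$ is a complete $\m$-primary ideal of order $n$ and $2\leq r\leq n-2$, then $\Ind_r(I)$ is infinite.
\end{proposition}

\begin{proof}
Choose $r-1$ distinct rational points of $E$ that are not base points of $I$. Let $g$ be a product of $r-1$ regular parameters whose initial forms vanish at these points, and put $J=(g)+\m^r$. Then $\nu_R(J)=r$. The ideal $e^{-(r-1)}JT$ equals $\m_T$ at the chosen points and $T$ elsewhere.

Let $\varphi:F=R^r\to J$ be a minimal cover, and put $M=\varphi^{-1}(I)$. Since $I\subseteq\m^{r+2}\subseteq\m^2J$, we have $M\subseteq\ker\varphi+\m^2F\subseteq\m F$. A minor of size $r-1$ with all columns in $\ker\varphi$ lies in $J$. One with a column in $\m^2F$ and the others in $\m F$ lies in $\m^r\subseteq J$. By multilinearity and Lemma \ref{construct}, $M$ is integrally closed, with $I(M)=I$ and $\Fitt_1(F/M)=J$. As $k$ is infinite, we obtain infinitely many non-isomorphic modules.

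We claim that $M$ is indecomposable. By (\ref{fitt}), the stalks of $\cG(M)$ at points of $E$ are non-zero, and they are cyclic away from the chosen points. At a chosen point the stalk has $\Fitt_0=e^{n-r}T$ and $\Fitt_1=\m_T$, so it has two generators. If it decomposed, it would be $T/e^iT\oplus T/e^jT$ with $i,j\geq1$, and its $\Fitt_1$ would lie in $eT$. So all these stalks are indecomposable. Since $E$ is connected, $\cG(M)$ is indecomposable.

By Theorem \ref{sheaf}, it remains to exclude a summand $\m$. Such a summand gives $v\in F\setminus\m F$ with $\m v\subseteq M$. Then $\varphi(v)\in(I:\m)\subseteq\m^{r+1}\subseteq\m J$, contradicting the minimality of $\varphi$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $(R,\m)$ be a two-dimensional regular local ring whose residue field is infinite. Let $I$ be a complete $\m$-primary ideal of order $n$, and let $r\geq2$.
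\begin{enumerate}
\item There is an indecomposable integrally closed module $M$ of rank $r$ with $I(M)=I$ if and only if either $r<n$, or $r=n$ and the image of $I$ in $\m^n/\m^{n+1}$ is spanned by a single power of an irreducible form.
\item Suppose that such modules exist. They fall into finitely many isomorphism classes if and only if $(\m T)^{-r}IT$ is a Dynkin ideal of $T$ for every first quadratic transform $T$ of $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
An indecomposable module of rank $r\geq2$ has no free summand. So $\Ind_r(I)$ is empty for $r>n$. For $r\leq n$, note that $(\m T)^{-r}IT=e^{n-r}I^T$.

Let $r=n$. The condition in (1) says that $a=0$ and that $I$ has exactly one base point. So (1) follows from Theorem \ref{rankn}. Part (2) follows from the same theorem and Corollary \ref{ade}, applied over that base point.

Let $r\leq n-2$. Then $e^{n-r}I^T\subseteq e^2T$ is never Dynkin, and $\Ind_r(I)$ is infinite by Proposition \ref{smallrank}.

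Finally let $r=n-1$, and use Theorem \ref{ranknminus}. The cyclic modules $Q_T=T/eI^T$ are closed and indecomposable, with $t(Q_T)=0$. Together with $d=n-2$, they show that $\Ind_r(I)$ is non-empty. If every $eI^T$ is Dynkin, Theorem \ref{local} leaves finitely many choices of $Q_T$ at each base point. There is one choice at every other point, and $0\leq d\leq n-2$. So $\Ind_r(I)$ is finite.

Suppose that some $eI^T$ is not Dynkin, and consider the modules $Q_c=J_c/eI^T$ given by (\ref{family}) over $T$. Leaving out finitely many residues of $c$, they are indecomposable, and distinct residues give non-isomorphic modules. It is enough to show that $t(Q_c)\leq n-2$ for almost all residues. For then we may take $Q_c$ at $T$, the cyclic modules elsewhere, and $d=n-2-t(Q_c)$. By Lemma \ref{st}, $t(Q_c)=\lambda_R(T/(J_c,e))$. Let $\kappa$ be the degree of the residue field of $T$ over $k$.

If $eI^T\subseteq\m_T^4$, then $\ord I^T\geq3$, so $n\geq n_T\geq3\kappa$. For almost all $c$ we have $(J_c,e)=\m_T$, and $t(Q_c)=\kappa\leq n-2$.

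Otherwise $\ord I^T=2$ and $eI^T\subseteq(y,x^2)^3$, where $\m_T=(x,y)$. Give $x,y$ the weights $1,2$. The weighted orders of $e$ and $I^T$ are at most $2$ and $4$, and their sum is at least $6$. So they equal $2$ and $4$. Hence $(y,x^2)=(e,x^2)$, and we may take $y=e$. Moreover $I^T\subseteq(e,x^2)^2$, so $n\geq n_T\geq4\kappa$. For every unit $c$ we have $(J_c,e)=(e,x^2)$, and $t(Q_c)=2\kappa\leq n-2$.
\end{proof}

\begin{remark}
The last part of the proof makes the criterion for $r=n-1$ quite concrete. The set $\Ind_{n-1}(I)$ is finite exactly when no transform $I^T$ is contained in $\m_T^3$ or in $(eT+\m_T^2)^2$. In particular, finiteness in a single rank occurs for ideals of arbitrarily large order, although by Corollary \ref{ade} finiteness in all ranks together forces the order to be at most three.
\end{remark}

The parametrisations of \S3 also give exact counts. We end with one instance.

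\begin{corollary}\label{count}
Let $k$ be algebraically closed. Suppose that $I$ has order $n\geq3$ and has $p$ base points, and that $I^T$ has order one at each of them. Then
\[
|\Ind_{n-1}(I)|=\begin{cases}\prod_Tn_T&\text{if }a>0,\\[2pt] \dfrac{n+p-2}{2}\,\prod_Tn_T&\text{if }a=0,\end{cases}
\]
where the products run over the base points.
\end{corollary}

\begin{proof}
Fix a base point $T$, and write $\m_T=(e,x)$ and $j=n_T$, so that $(I^T,e)=(e,x^j)$. For general $g\in I^T$, the ring $O=\widehat T/(eg)$ has two smooth branches with intersection number $j$. It has multiplicity two, so by Bass \cite[\S7]{Bss1963} each maximal Cohen--Macaulay $O$-module of rank one is isomorphic to a ring between $O$ and $\overline O$. There are $j+1$ such rings. By Proposition \ref{bound}, at most $j+1$ closed $T$-modules have Fitting ideal $eI^T$.

The modules $T/eT\oplus T/I^T$ and $Q_i=(e,x^i)/eI^T$, for $0\leq i<j$, are closed and have this Fitting ideal; for $i\geq1$ we use Lemma \ref{construct}. Their ideals $\Fitt_1$ are $(e,x^j)$ and $(e,x^i)$ respectively, so the list is complete. Only the first module decomposes, since $eI^T$ has only one factorisation into two proper complete ideals. Also $t(Q_i)=i$.

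Thus Theorem \ref{ranknminus} allows $\prod_Tn_T$ families $(Q_T)$. Their totals $t=\sum_Tt(Q_T)$ are at most $n-a-p$, and have average $(n-a-p)/2$. If $a>0$, then $t\leq n-2$ and each family admits exactly one $d$. If $a=0$, a family admits $n-1-t$ values of $d$, and we sum over the families.
\end{proof}

For example, let $k$ be algebraically closed, let $\m=(x,y)$, and let $I$ be the integral closure of $(y^n,x^{n+1})$, with $n\geq3$. Then $I$ is the ideal of minors of exactly one indecomposable integrally closed module of rank $n$, of exactly $\binom n2$ of rank $n-1$, and of infinitely many of each rank $r$ with $2\leq r\leq n-2$.

\end{document}
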